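\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathfrak B}
\newcommand{\FF}{\mathbb F}
\allowdisplaybreaks

\title{Noncommuting Coherent Derivations, Cyclic Twists\\ and Quantization of Poisson Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Liu and Bai determined when two commuting coherent derivations turn a commutative and cocommutative antisymmetric infinitesimal (ASI) bialgebra into a Poisson bialgebra. We extend their theorem to every antisymmetric solution $\pi$ of the classical Yang--Baxter equation in the Lie algebra of coherent derivations. The criterion consists of two equations governed by a modular derivation $S$. When $S$ is central, we prove that the same two equations are necessary and sufficient for the existence of a quantization to all orders, and we give the quantization by a formula. The proof rests on the fact, established here, that every such $\pi$ has a Drinfeld twist satisfying $F=e^{h\pi}F_{21}$. As applications, we obtain quantizable Poisson bialgebras, with no condition on $S$, from dual numbers and from Zinbiel algebras. Some of them do not come from any family of commuting derivations.
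\end{abstract}

\section{Introduction}

This paper strengthens the construction of Poisson bialgebras from differential antisymmetric infinitesimal bialgebras given in \cite{LLB}. The derivations are no longer required to commute. Moreover, under a centrality assumption, the resulting Poisson bialgebras are quantized.

\subsection{Poisson bialgebras and differential ASI bialgebras}

Antisymmetric infinitesimal (ASI) bialgebras \cite{Ag,Bai,Zh} and Poisson bialgebras \cite{NB} are the counterparts of Lie bialgebras for associative algebras and Poisson algebras. Lin, Liu and Bai \cite{LLB} related them by means of coherent derivations. Two commuting coherent derivations $(\partial_1,\eth_1)$, $(\partial_2,\eth_2)$ on a commutative and cocommutative ASI bialgebra $(A,\cdot,\Delta)$ give
\begin{equation}\label{eq:old}
[a,b]=\partial_1(a)\partial_2(b)-\partial_2(a)\partial_1(b),\qquad
\delta=(\eth_1\otimes\eth_2-\eth_2\otimes\eth_1)\Delta .
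\end{equation}
By \cite[Theorem 5.24]{LLB}, this is a Poisson bialgebra exactly when two equations involving $S=\eth_2\partial_1-\eth_1\partial_2$ hold. They hold in particular if
\begin{equation}\label{eq:vip}
S(A)\cdot A=0,\qquad (S\otimes\id)\Delta=0,
\end{equation}
and the examples in \cite{LLB} are of this kind. The quasi-triangular and factorizable cases were later treated in \cite{LL}, and an analogue for Novikov bialgebras was found in \cite{HBG}.

\subsection{Noncommuting coherent derivations}

Coherent derivations form a Lie algebra, and a commuting pair gives the simplest antisymmetric solution of the classical Yang--Baxter equation (CYBE) in it. We allow an arbitrary antisymmetric solution $\pi$. It induces a bracket and a cobracket, and $S$ becomes a derivation of the double of $A$. This is a form of Weinstein's modular vector field \cite{We}; see \cite{LWW} for Frobenius Poisson algebras. Theorem~\ref{thm:crit} gives the necessary and sufficient conditions for a Poisson bialgebra in this generality. For a commuting pair, it replaces the long second equation of \cite{LLB} by a much shorter one.

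\subsection{Quantization and cyclic twists}

Chen and Bai \cite{CB} recently showed that quasiclassical limits of deformations of commutative and cocommutative ASI bialgebras are Poisson bialgebras. They also constructed such deformations from coherent derivations, on the model of Gerstenhaber's exponential formula for commuting derivations \cite{Ge}. We start instead from the Poisson bialgebra and ask whether it is such a limit.

Call $S$ central if it commutes with the given derivations modulo the annihilator of the double. This covers \eqref{eq:vip}, and also every commuting pair with $\eth_k=\theta_k\id-\partial_k$. Our main result, Theorem~\ref{thm:main}, says that for central $S$ the induced structure has a quantization as soon as it is a Poisson bialgebra. The multiplication is deformed by a Drinfeld twist. The comultiplication needs a further correction by the operator
\[
K=\frac{\sinh(hS/2)}{hS/2}.
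\]
Even for a commuting pair, the exponential formulas alone can fail (Example~\ref{ex:nine}). The results are summarized in the following diagram:
\[
\xymatrix@C=2.1cm{
\txt{the induced structure\\ is a Poisson bialgebra}\ar@{<->}[r]^-{\text{Thm.~\ref{thm:crit}}}&
\txt{two equations\\ for $S$}\ar@{<->}[r]^-{\text{Thm.~\ref{thm:main}}}_-{S\text{ central}}&
\txt{the induced structure\\ has a quantization}}
\]
We do not know whether centrality can be dropped from the right-hand equivalence. However, no assumption is needed after extension by the dual numbers (Corollary~\ref{cor:dual}).

To treat noncommuting derivations we prove that every $\pi$ has a twist with $F=e^{h\pi}F_{21}$ (Theorem~\ref{thm:twist}). The existence of a twist is due to Drinfeld \cite{Dr}, and ours is a gauge transform of his; what we add is the identity. It was suggested by the work of Etingof and Geer \cite{EG}, who express the monodromy of the trigonometric Knizhnik--Zamolodchikov equations through quantum $R$-matrices. Our proof is algebraic and does not use their theorem.

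\subsection{Layout of the paper}

In Section~\ref{sec:crit}, we define $\pi$-differential ASI bialgebras and determine when they induce Poisson bialgebras. In Section~\ref{sec:twist}, we construct cyclic twists. In Section~\ref{sec:quant}, we prove the quantization theorem. In Section~\ref{sec:ex}, we give constructions and examples.

The ground field $\FF$ has characteristic $0$. The underlying spaces of ASI bialgebras and Zinbiel algebras over $\FF$ are finite-dimensional, and associative algebras need not have a unit. We write $L$, $R$ for left and right multiplication, $\sigma$ for the flip of tensor factors, and $h$ for a formal parameter.

\section{Poisson bialgebras via noncommuting coherent derivations}\label{sec:crit}

We attach a bracket, a cobracket and a modular derivation to a solution of the CYBE in coherent derivations. The axioms of a Poisson bialgebra are then reduced to two equations.

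\subsection{ASI bialgebras and Poisson bialgebras}

\begin{Definition}[\cite{Bai}]
An \emph{ASI bialgebra} $(A,\cdot,\Delta)$ is an associative algebra with a coassociative comultiplication such that, for all $a,b\in A$,
\begin{gather}
\Delta(ab)=(R(b)\otimes\id)\Delta(a)+(\id\otimes L(a))\Delta(b),\label{eq:asi1}\\
(L(a)\otimes\id-\id\otimes R(a))\Delta(b)=\sigma(\id\otimes R(b)-L(b)\otimes\id)\Delta(a).\label{eq:asi2}
\end{gather}
\end{Definition}

By \cite{Bai}, these conditions mean that the \emph{double} $D=A\oplus A^*$ has an associative multiplication $\mu$, extending those of $A$ and $(A^*,\Delta^*)$, for which the form
\[
\B(a+\xi,b+\eta)=\langle a,\eta\rangle+\langle b,\xi\rangle
\]
is invariant, that is, $\B(xy,z)=\B(x,yz)$. If $A$ is commutative and cocommutative, then $D$ is commutative and \eqref{eq:asi2} follows from \eqref{eq:asi1}. We denote by $x_+$ the component in $A$ of $x\in D$, and by $\hat X$ the $\B$-adjoint of an operator $X$.

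By \cite[Corollary 3.16]{LLB}, a \emph{coherent derivation} is the same as a pair $(\partial,\eth)$ of operators on $A$ such that $X=\partial+\eth^*$ is a derivation of $D$. We therefore identify coherent derivations with the derivations of $D$ preserving $A$ and $A^*$, and use the commutator as their Lie bracket. Note that $\hat X|_A=\eth$.

\begin{Definition}[\cite{NB}]
A \emph{Poisson bialgebra} $(A,[\ ,\ ],\cdot,\delta,\Delta)$ consists of a commutative and cocommutative ASI bialgebra, a bracket and a cobracket, such that $(A,[\ ,\ ],\cdot)$ and $(A^*,\delta^*,\Delta^*)$ are Poisson algebras and, for all $a,b\in A$,
\begin{align}
\delta(ab)&=(L(a)\otimes\id)\delta(b)+(L(b)\otimes\id)\delta(a)+(\id\otimes\ad a)\Delta(b)+(\id\otimes\ad b)\Delta(a),\label{eq:p1}\\
\Delta([a,b])&=(\ad a\otimes\id+\id\otimes\ad a)\Delta(b)+(L(b)\otimes\id-\id\otimes L(b))\delta(a),\label{eq:p2}\\
\delta([a,b])&=(\ad a\otimes\id+\id\otimes\ad a)\delta(b)-(\ad b\otimes\id+\id\otimes\ad b)\delta(a).\label{eq:p3}
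\end{align}
\end{Definition}

\subsection{$\pi$-differential ASI bialgebras and modular derivations}

Let $\g$ be a Lie algebra and $\pi=\sum_kX_k\otimes Y_k\in\g\otimes\g$ an antisymmetric solution of the CYBE
\[
[\pi_{12},\pi_{13}]+[\pi_{12},\pi_{23}]+[\pi_{13},\pi_{23}]=0.
\]
The smallest subspace $\g_\pi$ with $\pi\in\g_\pi\otimes\g_\pi$ is a Lie subalgebra, and the inverse of $\pi$ is a $2$-cocycle on it \cite{CP,Dr}. We always replace $\g$ by $\g_\pi$, and take $\{X_k\}$ and $\{Y_k\}$ to be bases of $\g$.

Let $U$ be the enveloping algebra of $\g$, with comultiplication $\Delta_U$. In $U^{\otimes n}$ set $\pi_i=\sum_{j\ne i}\pi_{ij}$. Then
\begin{equation}\label{eq:gaudin}
\sum_i\pi_i=0,\qquad [\pi_i,\pi_j]=0.
\end{equation}
Indeed, for $i\neq j$ the commutator is the sum over $l\ne i,j$ of the left-hand side of the CYBE in the factors $i,j,l$.

\begin{Definition}
A \emph{$\pi$-differential ASI bialgebra} $(A,\cdot,\Delta,\pi)$ is a commutative and cocommutative ASI bialgebra with an action of $\g$ by coherent derivations. Its \emph{modular derivation} is the operator $S=\sum_k\hat Y_kX_k$ on $D$. Equivalently,
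\begin{equation}\label{eq:S}
\B(Sx,y)=\sum_k\B(X_kx,Y_ky),\qquad\forall x,y\in D.
\end{equation}
\end{Definition}

By the CYBE, $\{x,y\}=\mu\pi(x\otimes y)$ is a Poisson bracket on $D$. Let $[\ ,\ ]$ be its restriction to $A$, and let $\delta$ be the dual of its restriction to $A^*$. We call $(A,[\ ,\ ],\cdot,\delta,\Delta)$ the \emph{induced structure}. For $\pi=X_1\otimes X_2-X_2\otimes X_1$ with $[X_1,X_2]=0$, we recover \eqref{eq:old} and $S|_A=\eth_2\partial_1-\eth_1\partial_2$.

\begin{Lemma}
The operator $S$ is a coherent derivation with $\hat S=-S$, and
\begin{equation}\label{eq:defect}
\B(\{x,y\},z)+\B(y,\{x,z\})=\B(Sx,yz),\qquad\forall x,y,z\in D.
\end{equation}
\end{Lemma}

\begin{proof}
Antisymmetry of $\pi$ gives $\hat S=-S$. The subspaces $A$ and $A^*$ are $\g$-stable and equal to their own orthogonals, so $S$ preserves them. The left-hand side of \eqref{eq:defect} is $\sum_k\B(X_kx,Y_k(yz))$, which proves that equation. Its cyclic sum over $x,y,z$ is zero. Hence $\B(S(x)y+xS(y),z)=-\B(xy,Sz)=\B(S(xy),z)$.
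\end{proof}

For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $i'$ and $j'$ be the other elements of these sets. Write $x_1\otimes x_2\otimes x_3\otimes x_4=a\otimes b\otimes\xi\otimes\eta$, and define five linear forms on $A\otimes A\otimes A^*\otimes A^*$ by
\[
M=\B(x_1x_2,x_3x_4),\qquad T_{ij}=\B((x_ix_j)_+,x_{i'}x_{j'}).
\]
Let $s_i$ be $S$ acting on the $i$th factor. Juxtaposition denotes composition, so operators act on forms from the right.

\begin{Lemma}\label{lem:forms}
We have $M=T_{13}+T_{24}=T_{14}+T_{23}$. Each of the five forms $\Phi$ satisfies
\[
\Phi\pi_i=\Phi s_i\quad(1\le i\le4),\qquad \Phi(s_1+s_2+s_3+s_4)=0.
\]
\end{Lemma}

\begin{proof}
The first claim follows from $M=\B(x_ix_j,x_{i'}x_{j'})$ and $\B(x,y)=\B(x_+,y)+\B(y_+,x)$. For each $i$, invariance of $\B$ lets us write $\Phi=\B(x_i,G)$, where $G$ is built from the other three arguments by products and projections onto $A$ or $A^*$. Since $G$ is $\g$-equivariant, $\Phi\pi_i=\sum_k\B(X_kx_i,Y_kG)=\Phi s_i$. Summing over $i$ gives the last claim.
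\end{proof}

\subsection{The criterion for a Poisson bialgebra}

Set
\begin{equation}\label{eq:LN}
\Lambda=T_{13}(s_1+s_3)+T_{14}(s_1+s_4)-Ms_1,\qquad N=T_{14}s_2s_4+T_{23}s_1s_3.
\end{equation}
For $a\in A$, define an operator on $A\otimes A$ by
\[
\Gamma(a)=L(Sa)\otimes S-\sum_kL([S,X_k]a)\otimes\hat Y_k.
\]

\begin{Theorem}\label{thm:crit}
The induced structure of a $\pi$-differential ASI bialgebra is a Poisson bialgebra if and only if, for all $a,b\in A$,
\begin{gather}
(\id\otimes L(b)-L(b)\otimes\id)(S\otimes\id)\Delta(a)+(L(Sa)\otimes\id)\Delta(b)=0,\label{eq:c1}\\
\Gamma(b)\Delta(a)+\sigma\Gamma(a)\Delta(b)=0.\label{eq:c2}
\end{gather}
\end{Theorem}

\begin{proof}
Only \eqref{eq:p1}--\eqref{eq:p3} are in question, and we pair them with $\xi\otimes\eta$. Since $(a\xi)_+=(\xi\otimes\id)\Delta(a)$, the tensors
\[
(\id\otimes L(b))\Delta(a),\quad (L(b)\otimes\id)\Delta(a),\quad(\id\otimes L(a))\Delta(b),\quad(L(a)\otimes\id)\Delta(b)
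\]
give $T_{13}$, $T_{14}$, $T_{23}$, $T_{24}$ respectively. By \eqref{eq:defect},
\[
(\xi\otimes\id)\delta(a)=(\{a,\xi\}+aS(\xi))_+,\qquad \B([b,c],\eta)=\B(c,S(b)\eta-\{b,\eta\}),\quad\forall c\in A.
\]
So replacing $\Delta$ by $\delta$ in one of the four tensors multiplies $T_{ij}$ by $(-1)^{j+1}(\pi_{ij}+s_j)$. Replacing $L$ by $\ad$ multiplies it by $s_{i'}-\pi_{i'j'}$. We use Lemma~\ref{lem:forms} throughout.

The differences between the two sides of \eqref{eq:p1} and of \eqref{eq:p2} are
\begin{align*}
&M\pi_{34}+T_{24}(\pi_{24}+s_4)+T_{14}(\pi_{14}+s_4)+T_{23}(\pi_{14}-s_1)+T_{13}(\pi_{24}-s_2)\\
&\qquad=-M\pi_4+(T_{24}+T_{14})s_4-T_{23}s_1-T_{13}s_2=\Lambda,\\
&M\pi_{12}+T_{24}(\pi_{13}-s_1)+T_{23}(\pi_{14}-s_1)+T_{14}(\pi_{14}+s_4)+T_{13}(\pi_{13}+s_3)\\
&\qquad=M\pi_1-(T_{24}+T_{23})s_1+T_{14}s_4+T_{13}s_3=\Lambda.
\end{align*}
Also $\Lambda=-T_{13}(s_2+s_4)+T_{14}s_4-T_{23}s_1$. Since $S$ is a derivation and $\hat S=-S$, this is the pairing of $\xi\otimes\eta$ with
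\[
(\id\otimes L(b)S-L(b)\otimes S)\Delta(a)-(\id\otimes L(Sa))\Delta(b),
\]
which is $-\sigma$ applied to the left-hand side of \eqref{eq:c1}. Thus each of \eqref{eq:p1}, \eqref{eq:p2} and \eqref{eq:c1} is equivalent to $\Lambda=0$.

The difference between the two sides of \eqref{eq:p3} is
\begin{align*}
\Theta={}&M\pi_{12}\pi_{34}-T_{13}(\pi_{13}+s_3)(\pi_{24}-s_2)-T_{24}(\pi_{24}+s_4)(\pi_{13}-s_1)\\
&+T_{14}(\pi_{14}+s_4)(\pi_{23}-s_2)+T_{23}(\pi_{23}+s_3)(\pi_{14}-s_1).
\end{align*}
In each term the two operators act on disjoint factors and hence commute. Write $\Theta=\Theta_0+\Theta_1+\Theta_2$ according to the number of operators $s_i$. We have
\[
\B(\{\{x_1,x_2\},x_3\},x_4)=M(\pi_{13}+\pi_{23})\pi_{12}=M(\pi_{34}-s_3)\pi_{12},
\]
and likewise for the cyclic permutations of $1,2,3$. So the Jacobi identity in $D$ gives
\[
\Theta_0=M(\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23})=M(s_3\pi_{12}+s_1\pi_{23}-s_2\pi_{13}).
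\]
With $Q=T_{14}(s_1+s_4)$, the other two parts are
\begin{align}
\Theta_1&=(Q-\Lambda)\pi_{24}+(Q-\Lambda-Ms_1-Ms_4)\pi_{13}+(Q-Ms_1)\pi_{23}+(Q+Ms_3)\pi_{14},\nonumber\\
\Theta_2&=T_{13}s_2s_3+T_{24}s_1s_4-N=\Lambda(s_1+s_2)-2N.\label{eq:theta2}
\end{align}
Using $Q=T_{14}(\pi_1+\pi_4)$ and \eqref{eq:gaudin}, we obtain
\[
\Theta_0+\Theta_1+\Lambda(\pi_{13}+\pi_{24})=Q(\pi_1+\pi_2)+M\pi_3\pi_1=T_{14}\pi_2\pi_4+T_{23}\pi_1\pi_3.
\]
Now $T_{14}\pi_2\pi_4=T_{14}s_2\pi_4=T_{14}(s_2s_4-[s_2,\pi_{24}])$, and similarly for the last term. Therefore
\[
\Theta=\Lambda(s_1+s_2-\pi_{13}-\pi_{24})-\big(N+T_{14}[s_2,\pi_{24}]+T_{23}[s_1,\pi_{13}]\big).
\]
When $\Lambda=0$, this is the pairing of the left-hand side of \eqref{eq:c2} with $\xi\otimes\eta$.
\end{proof}

\begin{Remark}
For a commuting pair, \eqref{eq:c1} is the first equation in \cite[Theorem 5.24]{LLB}, and \eqref{eq:c2} replaces the second. Example~\ref{ex:nine} shows that \eqref{eq:c1} does not imply \eqref{eq:c2}.
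\end{Remark}

\section{Cyclic twists}\label{sec:twist}

We recall Drinfeld's twist and compare it with its flip. A gauge transformation then produces a cyclic twist. This section involves only $\g$ and $\pi$.

\begin{Definition}
A \emph{twist} for $\pi$ is an element $F=1+\frac h2\pi+O(h^2)$ of $(U\otimes U)[[h]]$ which is sent to $1$ by the counit in either factor and satisfies
\begin{equation}\label{eq:twist}
(\Delta_U\otimes\id)(F)(F\otimes1)=(\id\otimes\Delta_U)(F)(1\otimes F).
\end{equation}
We call it \emph{cyclic} if $F=e^{h\pi}F_{21}$.
\end{Definition}

If $\g$ is abelian, then $e^{h\pi/2}$ is a cyclic twist.

\subsection{Drinfeld's twist}

Let $\omega$ be the antisymmetric $2$-cocycle defined by $\omega(X_k,Y_l)=\delta_{kl}$. Thus $x=\sum_k\omega(x,Y_k)X_k=\sum_k\omega(X_k,x)Y_k$ for $x\in\g$. Set
\[
\gamma=\sum_kX_kY_k=\frac12\sum_k[X_k,Y_k]\in\g,\qquad\chi(x)=\operatorname{tr}(\ad x).
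\]

\begin{Lemma}\label{lem:gamma}
We have $(\id\otimes\chi)(\pi)=-\gamma$ and $[\Delta_U(\gamma),\pi]=0$.
\end{Lemma}

\begin{proof}
The cocycle identity gives
\[
2\omega(\gamma,x)=-\sum_k\big(\omega(X_k,[x,Y_k])+\omega([x,X_k],Y_k)\big)=-2\chi(x).
\]
Hence $\gamma=-\sum_k\chi(Y_k)X_k$. Moreover, $\omega([\gamma,x],y)+\omega(x,[\gamma,y])=\omega(\gamma,[x,y])=0$, so $\ad\gamma$ annihilates $\omega$ and $\pi$.
\end{proof}

The following is the construction of \cite{Dr} in dual form. Let $\tilde\g=\g\oplus\FF c$ be the central extension with bracket $[x,y]+\omega(x,y)c$, and let $C$ be the algebra of polynomial functions on $\g$. Extend $\varphi\in C$ to $\tilde\g$ by $\tilde\varphi(x+tc)=e^t\varphi(x)$. Below, $t$ is always divisible by a formal parameter, so $e^t$ is a formal series. The adjoint action on $\tilde\g$ makes $C$ a $\g$-module:
\begin{equation}\label{eq:action}
(X\cdot\varphi)(x)=-d\varphi_x([X,x])-\omega(X,x)\varphi(x),\qquad (e^{hX}\cdot\varphi)(x)=\tilde\varphi\big(e^{-h\ad_{\tilde\g}X}x\big).
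\end{equation}
The part of this action which raises the degree is multiplication by $-\omega(X,\cdot)$. Since $\omega$ is nondegenerate, the Poincar\'e--Birkhoff--Witt theorem shows that $u\mapsto u\cdot1$ is a bijection $U\to C$.

Let $Z(x,y)=h^{-1}\log(e^{hx}e^{hy})$ be the Campbell--Hausdorff series of $\tilde\g$, and define
\[
\mathcal D\colon C\to(C\otimes C)[[h]],\qquad\mathcal D(\varphi)(x,y)=\tilde\varphi(Z(x,y)).
\]
The series $Z$ is associative with unit $0$, is equivariant for the adjoint action, and satisfies $Z(x+tc,y+t'c)=Z(x,y)+(t+t')c$. Hence $\mathcal D$ is coassociative and $\g$-equivariant, with counit the evaluation at $0$.

Define $J\in(U\otimes U)[[h]]$ by $\mathcal D(1)=J\cdot(1\otimes1)$. Then $\mathcal D(u\cdot1)=\Delta_U(u)J\cdot(1\otimes1)$, so $J$ satisfies \eqref{eq:twist} and the counit condition. Finally, $\mathcal D(1)=1+\frac h2\omega+O(h^2)$ and $\pi\cdot(1\otimes1)=\omega$. Thus $J$ is a twist for $\pi$.

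\subsection{Existence of cyclic twists}

\begin{Proposition}
The twist $J$ satisfies
\begin{equation}\label{eq:key}
e^{-h(\pi+\gamma\otimes1)}J=J_{21}\big(e^{-h\gamma}\otimes1\big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\ell_k=\omega(\cdot,Y_k)=Y_k\cdot1$, so that $x=\sum_k\ell_k(x)X_k$. We also regard $\ell_k$ as a multiplication operator on $C$. By \eqref{eq:action}, $[X,\ell_k]$ is multiplication by $-\ell_k\circ\ad X$, and therefore
\begin{equation}\label{eq:inv}
\sum_k\big([X,X_k]\otimes\ell_k+X_k\otimes[X,\ell_k]\big)=0,\qquad\forall X\in\g.
\end{equation}

View $U\otimes C\otimes C$ as the algebra of $U$-valued polynomial functions of $(x,y)\in\g\times\g$. Define
\[
\alpha\colon U\otimes C\otimes C\to C\otimes C,\qquad\alpha(u\otimes\psi)=(u\otimes1)\cdot\psi,
\]
and extend it to series in $h$. Let $z$ be the component of $Z(x,y)$ in $\g[[h]]$, so that $e^{-hz}=e^{-hy}e^{-hx}$ in $U[[h]]$. We compute $\alpha(e^{-hz}\mathcal D(1))$ in two ways.

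First, let $G\colon C\to(C\otimes C)[[h]]$ be equivariant. By \eqref{eq:inv}, so is $G'=\sum_k(X_k\otimes1)\circ G\circ\ell_k$, and
\[
G'(1)=\sum_k(X_k\otimes1)\Delta_U(Y_k)\cdot G(1)=(\pi+\gamma\otimes1)\cdot G(1).
\]
Apply this operation $n$ times to $\mathcal D$. Since $\mathcal D(\varphi)=\varphi(z)\mathcal D(1)$, we get
\[
\alpha(z^n\mathcal D(1))=\sum_{k_1,\dots,k_n}(X_{k_1}\cdots X_{k_n}\otimes1)\cdot\mathcal D(\ell_{k_1}\cdots\ell_{k_n})=(\pi+\gamma\otimes1)^n\cdot\mathcal D(1).
\]
So $\alpha(e^{-hz}\mathcal D(1))$ is the left-hand side of \eqref{eq:key} applied to $1\otimes1$.

Second, by \eqref{eq:inv} the operator $\rho=\sum_kX_k\circ\ell_k$ on $C$ commutes with $\g$. As $\rho(1)=\gamma\cdot1$, it is given by $\rho(u\cdot1)=u\gamma\cdot1$. It also follows that $\alpha(\Psi x)=(\rho\otimes\id)\alpha(\Psi)$ for every $U$-valued function $\Psi$. Hence
\[
\alpha\big(e^{-hy}e^{-hx}\mathcal D(1)\big)=(e^{-h\rho}\otimes\id)\,\alpha\big(e^{-hy}\mathcal D(1)\big).
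\]
Apply \eqref{eq:action} in the variable $x$, with $y$ as a parameter. This gives
\[
\alpha\big(e^{-hy}\mathcal D(1)\big)=\tilde1\big(Z(e^{h\ad_{\tilde\g}y}x,y)\big)=\tilde1(Z(y,x))=J_{21}\cdot(1\otimes1).
\]
So $\alpha(e^{-hz}\mathcal D(1))$ is also the right-hand side of \eqref{eq:key} applied to $1\otimes1$.
\end{proof}

\begin{Theorem}\label{thm:twist}
Every antisymmetric solution of the CYBE has a cyclic twist.
\end{Theorem}

\begin{proof}
Extend $\chi$ to an algebra homomorphism $U\to\FF$. Let $\tau=(\id\otimes\chi)\Delta_U=(\chi\otimes\id)\Delta_U$, the automorphism of $U$ with $\tau(X)=X+\chi(X)$ for $X\in\g$. Set
\[
P=(\id\otimes\chi)(J),\qquad P'=(\chi\otimes\id)(J),\qquad F=\Delta_U(P)J\big(P^{-1}\otimes P^{-1}\big).
\]
The element $P=1-\frac h2\gamma+O(h^2)$ has counit $1$, so the gauge transform $F$ is a twist for $\pi$. Apply $\chi$ to the third factor, and then to the second factor, of equation \eqref{eq:twist} for $J$:
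\[
\Delta_U(P)J=(\id\otimes\tau)(J)(1\otimes P),\qquad(\tau\otimes\id)(J)(P\otimes1)=(\id\otimes\tau)(J)(1\otimes P').
\]
Therefore
\[
F=(\id\otimes\tau)(J)\big(P^{-1}\otimes1\big)=(\tau\otimes\id)(J)\big(1\otimes P'^{-1}\big).
\]
By Lemma~\ref{lem:gamma}, the homomorphisms $\id\otimes\chi$ and $\id\otimes\tau$ send $\pi+\gamma\otimes1$ to $0$ and to $\pi$ respectively. Applying the first to \eqref{eq:key} gives $P=P'e^{-h\gamma}$. Applying the second gives
\[
e^{-h\pi}F=(\id\otimes\tau)(J_{21})\big(e^{-h\gamma}P^{-1}\otimes1\big)=(\id\otimes\tau)(J_{21})\big(P'^{-1}\otimes1\big)=F_{21}.\qedhere
\]
\end{proof}

By \eqref{eq:twist}, all ways of iterating a twist $F$ over four factors give the same element $F_{1234}=(\Delta_U\otimes\Delta_U)(F)(F\otimes F)$. We write $F_{ijkl}$ for this element placed in the factors $i,j,k,l$.

\begin{Corollary}\label{cor:rot}
If $F$ is cyclic, then $F_{ijkl}=e^{h\pi_i}F_{jkli}$.
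\end{Corollary}

\begin{proof}
Apply $(\Delta_U\otimes\id)\Delta_U$ to the second factor of $F=e^{h\pi}F_{21}$. Then multiply on the right by the element \eqref{eq:twist} placed in the last three factors.
\end{proof}

\section{Quantization of Poisson bialgebras via cyclic twists}\label{sec:quant}

We twist the multiplications of $A$ and $A^*$ and correct the pairing between them. The ASI axioms then become two identities in the commuting operators $s_i$, which we deduce from $\Lambda=N=0$.

\subsection{The deformed multiplication and comultiplication}

\begin{Definition}[cf.~\cite{CB}]
A \emph{quantization} of $(A,[\ ,\ ],\cdot,\delta,\Delta)$ is an ASI bialgebra $(A[[h]],*,\Delta_h)$ over $\FF[[h]]$ which reduces to $(A,\cdot,\Delta)$ modulo $h$ and satisfies
\[
a*b-b*a\equiv h[a,b],\qquad\Delta_h-\sigma\Delta_h\equiv h\delta\pmod{h^2}.
\]
\end{Definition}

\begin{Definition}
The modular derivation $S$ is \emph{central} if $[X,S](D)\cdot D=0$ for all $X\in\g$.
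\end{Definition}

\begin{Example}\label{ex:central}
(1) Suppose that \eqref{eq:vip} holds, that is, $S(A)\cdot A=0$ and $S(A^*)\cdot A^*=0$. Then $\B(Sa,\xi\eta)=-\B(a,S(\xi\eta))=0$ and $\B(Sa,bx)=\B(S(a)b,x)=0$ for $a,b\in A$, $\xi,\eta\in A^*$, $x\in D$. The same holds with $A$ and $A^*$ exchanged. Hence $S(D)\cdot D=0$. Since derivations preserve the annihilator of $D$, the derivation $S$ is central.

(2) For a commuting pair, $S$ is central whenever each $\partial_k$ commutes with each $\eth_l$. This includes the family $\eth_k=\theta_k\id-\partial_k$, $\theta_k\in\FF$, considered in \cite[Section 4]{LLB}.
\end{Example}

For the rest of this section, $S$ is central and $F$ is a cyclic twist. On $D[[h]]$ set
\[
x*y=\mu F(x\otimes y),\qquad\beta(x,y)=\B F(x\otimes y).
\]
By \eqref{eq:twist}, $*$ is associative, as for any twist \cite{GZ}, and $\beta(x*y,z)=\beta(x,y*z)$. Both $A[[h]]$ and $A^*[[h]]$ are $\beta$-isotropic subalgebras. Put
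\[
\kappa(t)=\frac{\sinh(ht/2)}{ht/2},\qquad K=\kappa(S),\qquad\langle a,\xi\rangle_h=\beta(Ka,\xi).
\]
This pairing reduces to the standard one modulo $h$, so it is perfect. We define $\Delta_h$ by
\begin{equation}\label{eq:Dh}
\langle\Delta_h(a),\xi\otimes\eta\rangle_h=\langle a,\xi*\eta\rangle_h.
\end{equation}
Then $\Delta_h$ is coassociative. Since $F-F_{21}=h\pi+O(h^2)$, the pair $(*,\Delta_h)$ satisfies the congruences required of a quantization of the induced structure. Only \eqref{eq:asi1} and \eqref{eq:asi2} remain to be examined.

The next lemma shows that $e^{hS}$ plays the role of a Nakayama automorphism; compare \cite{Do} for smooth Poisson varieties.

\begin{Lemma}\label{lem:nak}
The operator $S$ is a derivation of $*$. For $x\in D^2[[h]]$ and $y\in D[[h]]$,
\[
\beta(Kx,y)=\beta(x,Ky),\qquad\beta(x,y)=\beta\big(e^{-hS}y,x\big).
\]
\end{Lemma}

\begin{proof}
The derivation $[X,S]$ takes values in the annihilator $\Ann D$, so it vanishes on $D^2$. Thus $S$ commutes with $\g$ on $D^2$ and on $\bar D=D/\Ann D$. The first claim follows, because $\mu$ factors through $\bar D\otimes\bar D$.

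The form $\B$ induces a pairing on $D^2\otimes\bar D$, and $\B\pi=\B(S\otimes\id)=-\B(\id\otimes S)$. On this space both $S\otimes\id$ and $\id\otimes S$ commute with $U\otimes U$. Hence $\beta(Sx,y)=-\beta(x,Sy)$, which gives the second claim since $\kappa$ is even. Likewise $\B F=\B e^{h\pi}F_{21}=\B F_{21}(\id\otimes e^{-hS})$, which is the third.
\end{proof}

Set
\[
M'=M\kappa(s_1+s_2),\qquad T'_{ij}=T_{ij}\frac{\kappa(s_i)\kappa(s_{j'})}{\kappa(s_i+s_j)}.
\]

\begin{Proposition}\label{pro:red}
The triple $(A[[h]],*,\Delta_h)$ is an ASI bialgebra if and only if
\begin{gather}
M'=T'_{14}+T'_{23},\label{eq:q1}\\
T'_{13}+T'_{24}e^{h(s_2+s_4)}=T'_{14}e^{hs_2}+T'_{23}e^{-hs_3}.\label{eq:q2}
\end{gather}
\end{Proposition}

\begin{proof}
Let $a\triangleleft\xi$ and $\xi\triangleright a$ be the contractions of $\Delta_h(a)$ with $\xi$, by means of $\langle\ ,\ \rangle_h$, in the first and in the second factor. For $\zeta\in A^*$, invariance of $\beta$ and Lemma~\ref{lem:nak} give
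\[
\beta(Ka,\xi*\zeta)=\beta(Ka*\xi,\zeta),\qquad\beta(Ka,\zeta*\xi)=\beta(Ka*\zeta,\xi)=\beta\big(e^{-hS}\xi*Ka,\zeta\big).
\]
Hence
\begin{equation}\label{eq:contr}
a\triangleleft\xi=K^{-1}(Ka*\xi)_+,\qquad\xi\triangleright a=K^{-1}\big(e^{-hS}\xi*Ka\big)_+.
\end{equation}
Pairing \eqref{eq:asi1} with $\xi\otimes\eta$ and \eqref{eq:asi2} with $\eta\otimes\xi$ turns these axioms into
\begin{gather*}
\langle a*b,\xi*\eta\rangle_h=\langle(\eta\triangleright a)*b,\xi\rangle_h+\langle a*(b\triangleleft\xi),\eta\rangle_h,\\
\langle(a\triangleleft\xi)*b,\eta\rangle_h+\langle(b\triangleleft\eta)*a,\xi\rangle_h=\langle b*(\eta\triangleright a),\xi\rangle_h+\langle a*(\xi\triangleright b),\eta\rangle_h.
\end{gather*}

The five forms vanish when an argument lies in $\Ann D$, which is stable under $\g$ and $S$. So, to the right of any of these forms, the $s_i$ may be commuted with elements of $U^{\otimes4}$. Since $\mu$ and $x\mapsto x_+$ are $\g$-equivariant, replacing $\mu$ and $\B$ by $*$ and $\beta$ in an expression with four arguments composes it with $F_{ijkl}$, where $i,j,k,l$ is the order in which the arguments occur. For example, by \eqref{eq:contr} and Lemma~\ref{lem:nak},
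\[
\langle(\eta\triangleright a)*b,\xi\rangle_h=\beta\big(K^{-1}(e^{-hS}\eta*Ka)_+*b,\,K\xi\big)=T'_{14}e^{-hs_4}F_{4123}.
\]
Here $K^{-1}$ contributes $\kappa(s_1+s_4)^{-1}$, because $S$ is a derivation of $*$ and commutes with $x\mapsto x_+$. Treating every term in this way, the two axioms become
\begin{gather*}
M'F_{1234}=T'_{14}e^{-hs_4}F_{4123}+T'_{23}F_{1234},\\
T'_{13}F_{1324}+T'_{24}F_{2413}=T'_{14}e^{-hs_4}F_{2413}+T'_{23}e^{-hs_3}F_{1324}.
\end{gather*}
By Corollary~\ref{cor:rot}, $F_{4123}=e^{h\pi_4}F_{1234}$ and $F_{2413}=e^{h\pi_2}e^{h\pi_4}F_{1324}$. By Lemma~\ref{lem:forms} and the commutation just noted, each $\pi_i$ may be replaced by $s_i$. Cancelling the invertible factors $F_{1234}$ and $F_{1324}$ gives \eqref{eq:q1} and \eqref{eq:q2}.
\end{proof}

\subsection{The quantization theorem}

By Lemma~\ref{lem:forms}, the five forms generate a module over $\mathcal R=\FF[s_1,\dots,s_4]/(s_1+\dots+s_4)$. This is the polynomial ring in
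\[
s=s_1+s_2,\qquad t=s_1+s_3,\qquad u=s_1+s_4,
\]
and $st=s_2s_3-s_1s_4$, $su=s_2s_4-s_1s_3$. Consider the substitution
\begin{equation}\label{eq:sub}
M\mapsto s,\qquad T_{ij}\mapsto-\frac{s_is_{j'}}{s_i+s_j},
\end{equation}
with values in the field of fractions of $\mathcal R$. It respects $M=T_{13}+T_{24}=T_{14}+T_{23}$, and it sends both expressions in \eqref{eq:LN} to zero.

\begin{Lemma}\label{lem:syz}
Suppose that $\Lambda=N=0$. If an $\mathcal R$-linear expression in $M$ and the $T_{ij}$ is sent to zero by \eqref{eq:sub}, then the corresponding form is zero.
\end{Lemma}

\begin{proof}
Eliminating $T_{23}$ and $T_{24}$, write the expression as $Mp+T_{13}q+T_{14}r$ with $p,q,r\in\mathcal R$. The hypothesis reads
\[
p\,stu=q\,s_1s_4u+r\,s_1s_3t.
\]
The linear forms $s,t,u,s_1,s_3,s_4$ are pairwise nonproportional, so $t$ divides $q$. Subtracting $\Lambda\,(q/t)$, we may assume that $q=0$. Then $p\,su=r\,s_1s_3$, so $p=s_1s_3r_0$ and $r=su\,r_0$ for some $r_0\in\mathcal R$. The expression is now $(Ms_1s_3+T_{14}su)r_0=Nr_0=0$.
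\end{proof}

\begin{Proposition}\label{pro:id}
If $\Lambda=N=0$, then equations \eqref{eq:q1} and \eqref{eq:q2} hold.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:syz}, applied to each power of $h$, it suffices to verify the equations after the substitution \eqref{eq:sub}. By homogeneity we may put $h=2$. Then
\[
M'\mapsto\sinh s,\qquad T'_{ij}\mapsto-\frac{\sinh s_i\sinh s_{j'}}{\sinh(s_i+s_j)}.
\]
Converting products into sums, we find
\begin{align*}
T'_{13}&\mapsto\frac{\cosh(s+t)-\cosh u}{2\sinh t},&T'_{24}&\mapsto\frac{\cosh u-\cosh(s-t)}{2\sinh t},\\
T'_{14}&\mapsto\frac{\cosh(s+u)-\cosh t}{2\sinh u},&T'_{23}&\mapsto\frac{\cosh t-\cosh(s-u)}{2\sinh u}.
\end{align*}
The two entries of the second line add up to $\sinh s$, which is \eqref{eq:q1}. The three exponentials in \eqref{eq:q2} are $e^{-2t}$, $e^{s-t-u}$ and $e^{s-t+u}$. Since
\begin{align*}
e^t\cosh(s+t)-e^{-t}\cosh(s-t)&=e^s\sinh2t,\\
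e^u\cosh(s-u)-e^{-u}\cosh(s+u)&=e^{-s}\sinh2u,
\end{align*}
both sides of \eqref{eq:q2} are sent to $e^{-t}(e^s\cosh t-\cosh u)$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $(A,\cdot,\Delta,\pi)$ be a $\pi$-differential ASI bialgebra whose modular derivation $S$ is central. Choose a cyclic twist $F$, as provided by Theorem~\ref{thm:twist}, put $*=\mu F$ and define $\Delta_h$ by \eqref{eq:Dh}. The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] The induced structure $(A,[\ ,\ ],\cdot,\delta,\Delta)$ is a Poisson bialgebra.
\item[$(2)$] For all $a,b\in A$, equation \eqref{eq:c1} holds and $(L(Sb)\otimes S)\Delta(a)+(S\otimes L(Sa))\Delta(b)=0$.
\item[$(3)$] $(A[[h]],*,\Delta_h)$ is an ASI bialgebra.
\item[$(4)$] The induced structure has a quantization.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) $\Longleftrightarrow$ (2). Centrality gives $\Gamma(a)=L(Sa)\otimes S$, so this is Theorem~\ref{thm:crit}.

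(2) $\Longrightarrow$ (3). Statement (2) means that $\Lambda=N=0$. Apply Propositions~\ref{pro:id} and~\ref{pro:red}.

(3) $\Longrightarrow$ (4). The required congruences were noted after \eqref{eq:Dh}.

(4) $\Longrightarrow$ (1). This implication is due to Chen and Bai \cite{CB}; we recall the reason. The double of a quantization is an associative deformation of $D$ for which $\B$ is invariant and $A[[h]]$, $A^*[[h]]$ are subalgebras. The first-order term of its commutator is an invariant Poisson bracket on $D$, restricting to $[\ ,\ ]$ on $A$ and to $\delta^*$ on $A^*$. This is a Manin triple of Poisson algebras, which is equivalent to (1) by \cite{NB}.
\end{proof}

\begin{Corollary}\label{cor:uni}
If a $\pi$-differential ASI bialgebra satisfies \eqref{eq:vip}, then its induced structure is a Poisson bialgebra and has a quantization.
\end{Corollary}

\begin{proof}
By Example~\ref{ex:central}\,(1), $S$ is central. Every term of the two equations in Theorem~\ref{thm:main}\,(2) vanishes.
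\end{proof}

\begin{Remark}
In the situation of Example~\ref{ex:central}\,(2), take $F=e^{h\pi/2}$. Then $\beta(a,\xi)=\langle e^{hS/2}a,\xi\rangle$, and $e^{hS/2}$ is an automorphism of $\Delta$ commuting with the $\eth_k$. So the formulas become
\[
a*b=\mu\,e^{\frac h2(\partial_1\otimes\partial_2-\partial_2\otimes\partial_1)}(a\otimes b),\qquad
\Delta_h=\big(K^{-1}\otimes K^{-1}\big)e^{\frac h2(\eth_1\otimes\eth_2-\eth_2\otimes\eth_1)}\Delta K.
\]
\end{Remark}

\section{Constructions and examples}\label{sec:ex}

We give two constructions that require no assumption on $S$. We then show by examples that both the noncommuting derivations and the correction $K$ give something new.

\subsection{Poisson bialgebras via dual numbers and Zinbiel algebras}

The following is an algebraic version of the familiar way of making a Poisson manifold unimodular by adding one variable; cf.~\cite{We}.

\begin{Proposition}\label{pro:E}
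Let $(A,\cdot,\Delta,\pi)$ be a $\pi$-differential ASI bialgebra with $\hat X=-X$ for all $X\in\g$. Let $E$ be a coherent derivation which commutes with $\g$ and satisfies $E+\hat E=\id$. Then
\[
\pi'=\pi+E\otimes\gamma-\gamma\otimes E
\]
solves the CYBE, and it induces a Poisson bialgebra which has a quantization.
\end{Proposition}

\begin{proof}
We work in the direct sum $\g\oplus\FF E$ of Lie algebras. Both $\pi$ and $E\otimes\gamma-\gamma\otimes E$ solve the CYBE. The mixed terms vanish, because $\pi$ commutes with $E\otimes1+1\otimes E$ and, by Lemma~\ref{lem:gamma}, with $\gamma\otimes1+1\otimes\gamma$. The modular derivation of $\pi'$ is
\[
-\sum_kY_kX_k-\gamma E-\hat E\gamma=\gamma-(E+\hat E)\gamma=0.
\]
Now apply Corollary~\ref{cor:uni}.
\end{proof}

\begin{Corollary}\label{cor:dual}
Let $(A,\cdot,\Delta,\pi)$ be any $\pi$-differential ASI bialgebra. Then the algebra $A[\varepsilon]=A\otimes\FF[\varepsilon]/(\varepsilon^2)$ carries a Poisson bialgebra structure which has a quantization. It contains $(A,[\ ,\ ],\cdot)$ as a Poisson subalgebra, and $\varepsilon A\cong(A,\delta,\Delta)$ as a Poisson subcoalgebra.
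\end{Corollary}

\begin{proof}
Give $D[\varepsilon]$ the invariant form $(x+\varepsilon x',y+\varepsilon y')\mapsto\B(x,y')+\B(x',y)$. The subalgebras $A[\varepsilon]$ and $A^*[\varepsilon]$ are complementary and isotropic, so $A[\varepsilon]$ is a commutative and cocommutative ASI bialgebra with double $D[\varepsilon]$.

Let $X\in\g$ act by $x+\varepsilon x'\mapsto Xx-\varepsilon\hat Xx'$. Invariance of $\B$ gives $\hat X(xy)=x\hat X(y)-X(x)y$, so this is an action by skew-adjoint coherent derivations. Proposition~\ref{pro:E} applies with $E(x+\varepsilon x')=\varepsilon x'$. The last assertions hold because $E$ is zero on $A$ and on the quotient $A^*[\varepsilon]/\varepsilon A^*$, which is dual to $\varepsilon A$.
\end{proof}

Let $(W,\succ)$ be a Zinbiel algebra, that is, $x\succ(y\succ z)=(x\succ y+y\succ x)\succ z$. Define a commutative multiplication on $A=W\oplus W^*$ by
\[
xy=x\succ y+y\succ x,\qquad\langle y,x\zeta\rangle=\langle x\succ y,\zeta\rangle,\qquad W^*\cdot W^*=0,
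\]
where $x,y\in W$, $\zeta\in W^*$ and $x\zeta\in W^*$. For a basis $\{e_i\}$ of $W$, set
\[
\Delta(a)=(\id\otimes L(a)-L(a)\otimes\id)\sum_i(e_i\otimes e_i^*-e_i^*\otimes e_i).
\]
By \cite[Proposition 4.27]{LLB}, this is a commutative and cocommutative ASI bialgebra. Moreover, for each derivation $d$ of $W$ and each $\theta\in\FF$, the pair $(\partial,\theta\,\id-\partial)$ with $\partial=d\oplus(\theta\,\id-d^*)$ is a coherent derivation.

\begin{Corollary}\label{cor:zin}
Let $\pi$ be an antisymmetric solution of the CYBE in the Lie algebra of derivations of $(W,\succ)$. Then $(W\oplus W^*,\cdot,\Delta)$ extends to a Poisson bialgebra which has a quantization and whose bracket on $W$ is $[x,y]=\sum_kX_k(x)Y_k(y)$.
\end{Corollary}

\begin{proof}
Let $\g$ act with $\theta=0$, let $E$ correspond to $d=0$, $\theta=1$, and apply Proposition~\ref{pro:E}. Note that $E$ vanishes on $W$.
\end{proof}

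\subsection{Two examples}

\begin{Example}
Suppose that $\g$ is not abelian, for instance $\pi=X\otimes Y-Y\otimes X$ with $[X,Y]=Y$. Let $V$, $V'$ be two copies of a faithful finite-dimensional $\g$-module. The space $W=V\oplus V'\oplus(V\otimes V')$ is a Zinbiel algebra whose only nonzero products are $v\succ v'=v\otimes v'$, and $\g$ acts on it by derivations. Corollary~\ref{cor:zin} gives a quantizable Poisson bialgebra on $A=W\oplus W^*$. We claim that its bracket is not of the form $\sum_ld_l(a)d'_l(b)$ with pairwise commuting derivations $d_l,d'_l$ of $(A,\cdot)$.

Put $I=V'\oplus(V\otimes V')\oplus W^*$, so that $A=V\oplus I$ and $I^2=0$. Let $d$ be a derivation and $0\neq v'\in V'$. From $d(v')v'=0$ we get $d(v')\in I$. For $w\in I$ we then get $v'd(w)=d(v'w)=0$, whence $d(w)\in I$. So every derivation induces an operator on $A/I\cong V$.

Suppose that the bracket had the stated form, and let $\mathfrak a\subset\mathrm{End}(V)$ be the span of the commuting operators so induced. Taking the component of $[v,v']$ in $V\otimes V'$ shows that $\pi\in\mathfrak a\otimes\mathrm{End}(V')$. As $\pi$ is nondegenerate, $\g\subset\mathfrak a$, a contradiction.
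\end{Example}

\begin{Example}\label{ex:nine}
Choose scalars with $\lambda_0=\lambda_{13}+\lambda_{24}=\lambda_{14}+\lambda_{23}$. Let $A$ be the $9$-dimensional space with basis $a_i,c_j,p_{ij},m$, where $i\in\{1,2\}$ and $j\in\{3,4\}$. Write $x\vee y=x\otimes y+y\otimes x$. The nonzero commutative products and the nonzero coproducts are
\[
a_1a_2=m,\qquad a_{i'}p_{ij}=\lambda_{ij}c_{j'},\qquad\Delta(a_i)=c_3\vee p_{i3}+c_4\vee p_{i4},\qquad\Delta(m)=\lambda_0\,c_3\vee c_4.
\]
Iterated products and coproducts vanish, and \eqref{eq:asi1} reduces to the relations imposed on the scalars. So $A$ is a commutative and cocommutative ASI bialgebra.

For $w\in\FF^4$ and $\theta=w_1+\dots+w_4$, let $\partial_w$ multiply $a_i$, $c_j$, $p_{ij}$, $m$ by $w_i$, $\theta-w_j$, $w_i+w_j$, $w_1+w_2$ respectively. Then $\partial_w$ is a derivation and $\theta\,\id-\partial_w$ is a coderivation, so they form a coherent derivation. Take the commuting pair $\partial_1=\partial_{(1,2,3,-6)}$, $\partial_2=\partial_{(1,0,0,0)}$. Then $S|_A=\partial_1$, and $S$ is central. Condition \eqref{eq:vip} fails, since $S(a_1)a_2=m$.

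On $a_1\otimes a_2\otimes c_3^*\otimes c_4^*$ we have $M=\lambda_0$, $T_{ij}=\lambda_{ij}$ and $(s_1,s_2,s_3,s_4)=(1,2,3,-6)$. Up to exchanging the first two or the last two factors, the five forms vanish on all other basis tensors. Each exchange fixes $\Lambda$ and, by \eqref{eq:theta2}, sends $N$ to $\Lambda(s_1+s_2)-N$. Hence \eqref{eq:c1} is the first of the equations
\[
4\lambda_{13}-5\lambda_{14}=\lambda_0,\qquad\lambda_{23}=4\lambda_{14},
\]
and, when it holds, \eqref{eq:c2} is the second. For $(\lambda_0,\lambda_{13},\lambda_{24},\lambda_{14},\lambda_{23})=(0,5,-5,4,-4)$ only the first holds. For $(10,5,5,2,8)$ both hold, and Theorem~\ref{thm:main} quantizes the resulting Poisson bialgebra.

In the latter case no pair of exponential formulas gives a quantization. Suppose that the multiplications $\mu e^{hr}$ on $A$ and $\mu e^{hr'}$ on $A^*$ formed an ASI bialgebra for the standard pairing, where $r,r'\in\g\otimes\g$ and $r-r_{21}=r'-r'_{21}=\pi$. A symmetric element of $\g\otimes\g$ has the form $\Delta_U(q)-q\otimes1-1\otimes q$ with $q\in U$. So both multiplications are isomorphic to $\mu e^{h\pi/2}$ by diagonal operators of the form $e^{hq}$. We are thus in the setting of \eqref{eq:Dh}, with $K$ replaced by $e^{hH}$ for a diagonal operator $H$.

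The computation in Proposition~\ref{pro:red} then yields \eqref{eq:q1} and \eqref{eq:q2} with $M'=\lambda_0e^{hq_0}$ and $T'_{ij}=\lambda_{ij}e^{hq_{ij}}$ for certain scalars $q_0,q_{ij}$. Equation \eqref{eq:q1}, for both orders of $c_3^*$ and $c_4^*$, gives
\[
10e^{hq_0}=2e^{hq_{14}}+8e^{hq_{23}}=5e^{hq_{13}}+5e^{hq_{24}}.
\]
By linear independence of exponentials, the five scalars are equal. Equation \eqref{eq:q2} now reads $5+5e^{-4h}=2e^{2h}+8e^{-3h}$, which fails at order $h^3$.
\end{Example}

\begin{thebibliography}{99}
\small

\bibitem{Ag} Aguiar M., On the associative analog of Lie bialgebras, \textit{J. Algebra} \textbf{244} (2001), 492--532.

\bibitem{Bai} Bai C., Double constructions of Frobenius algebras, Connes cocycles and their duality, \textit{J. Noncommut. Geom.} \textbf{4} (2010), 475--530.

\bibitem{CP} Chari V., Pressley A., A guide to quantum groups, Cambridge University Press, Cambridge, 1994.

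\bibitem{CB} Chen S., Bai C., Poisson bialgebras by deformations-to-quasiclassical limits, arXiv:2608.29782.

\bibitem{Do} Dolgushev V., The Van den Bergh duality and the modular symmetry of a Poisson variety, \textit{Selecta Math. (N.S.)} \textbf{14} (2009), 199--228.

\bibitem{Dr} Drinfeld V.G., On constant quasiclassical solutions of the Yang--Baxter quantum equation, \textit{Soviet Math. Dokl.} \textbf{28} (1983), 667--671.

\bibitem{EG} Etingof P., Geer N., Monodromy of trigonometric KZ equations, \textit{Int. Math. Res. Not.} (2007), arXiv:math/0611003.

\bibitem{Ge} Gerstenhaber M., On the deformation of rings and algebras. III, \textit{Ann. of Math.} \textbf{88} (1968), 1--34.

\bibitem{GZ} Giaquinto A., Zhang J.J., Bialgebra actions, twists, and universal deformation formulas, \textit{J. Pure Appl. Algebra} \textbf{128} (1998), 133--151.

\bibitem{HBG} Hong Y., Bai C., Guo L., Deformation families of Novikov bialgebras via differential antisymmetric infinitesimal bialgebras, arXiv:2402.16155.

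\bibitem{LLB} Lin Y., Liu X., Bai C., Differential antisymmetric infinitesimal bialgebras, coherent derivations and Poisson bialgebras, \textit{SIGMA} \textbf{19} (2023), 018, arXiv:2207.00390.

\bibitem{LL} Lin Y., Lu D., Quasi-triangular and factorizable Poisson bialgebras, arXiv:2506.21870.

\bibitem{LWW} Luo J., Wang S., Wu Q., Frobenius Poisson algebras, \textit{Front. Math. China} \textbf{14} (2019), 395--420.

\bibitem{NB} Ni X., Bai C., Poisson bialgebras, \textit{J. Math. Phys.} \textbf{54} (2013), 023515.

\bibitem{We} Weinstein A., The modular automorphism group of a Poisson manifold, \textit{J. Geom. Phys.} \textbf{23} (1997), 379--394.

\bibitem{Zh} Zhelyabin V.N., Jordan bialgebras and their relation to Lie bialgebras, \textit{Algebra and Logic} \textbf{36} (1997), 1--15.

\end{thebibliography}

\end{document}
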